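\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lmm}{\overline{\lambda}\mu\tilde{\mu}}
\newcommand{\lbar}{\overline{\lambda}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\cut}[2]{\langle #1,#2\rangle}
\newcommand{\red}{\mathrel{\triangleright}}
\newcommand{\reds}{\mathrel{\triangleright^{*}}}
\newcommand{\redp}{\mathrel{\triangleright^{+}}}
\newcommand{\pr}{\Rightarrow}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\ec}{\eta c}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hole}{\square}
\newcommand{\wh}{\widehat}

\title{Short arithmetical proofs of strong normalization\\
for two symmetric $\lambda$-calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

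\begin{document}
\maketitle

\begin{abstract}
David and Nour proved within arithmetic that the simply typed
$\lmm$-calculus and the simply typed symmetric $\lambda\mu$-calculus are
strongly normalizing, and that their structural rules terminate on un-typed
terms. We obtain all four results by a much shorter argument, which is still
arithmetical. The difficult part of their proof keeps track of the origin of
sub-terms through alternating substitutions. It becomes unnecessary when the
induction runs first on the term that is substituted, and only then on the
term that receives it. The simplification rules $s_l$, $s_r$ and $\theta$
are covered without any postponement lemma.
\end{abstract}

\noindent\textbf{Keywords:} classical logic, $\lmm$-calculus, symmetric
$\lambda\mu$-calculus, strong normalization.

\section{Introduction}

In classical logic both premises of a cut may be able to duplicate the
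other. Two calculi that leave this choice open are the $\lmm$-calculus of
Curien \& Herbelin \cite{CH} and Parigot's $\lambda\mu$-calculus \cite{Par}
extended with the rule $\mu'$. We prove that their simply typed versions are
strongly normalizing, and that so are the $\mu\mut$- and $\mu\mu'$-reductions
on un-typed terms.

Two methods have been used for the typed calculi. The first is due to
Barbanera \& Berardi \cite{BB} and interprets types by reducibility
candidates obtained as fixed points. Polonovski \cite{Pol} applied it to
$\lmm$ and Yamagata \cite{Yam} to the symmetric $\lambda\mu$-calculus; a
general account is given by Downen, Johnson-Freyd \& Ariola \cite{DJA}. This
method reaches second order types, but it is not arithmetical.

The second method, due to David \& Nour \cite{DN05,DN07}, is arithmetical and
is our starting point. One shows that $M[x:=N]$ is strongly normalizing when
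$M$ and $N$ are. A $\mu$ at the head of $N$ may capture a part of $M$, so the
statement is extended to $M[x:=N\sigma]$, where $\sigma$ records the captured
parts. The induction is on the type of $N$, then on $M$, then on the
substituted copies of $N$. It relies on a separate lemma (one for each of the
four results) that follows pieces of $M$ and $N$ through two mutually
inductive families of substitutions. For $\lambda\mu$, one must also classify
the ways in which a substitution creates a $\mu$. Batty\'anyi \& Nour
\cite{BN17} reorganized this method for the calculus of \cite{BB}, and hence
for a variant of $\lmm$, keeping the two families and the order of the
induction. They also report in \cite{BN23} a simpler proof \cite{BN20} for
the un-typed $\mu\mu'$-reduction, which we know only through that report.

We exchange $M$ and $N$ in the induction. We ask only that the \emph{values}
of $\sigma$ be strongly normalizing, and we prove the following two
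statements together, by induction on the reduction length and the size of
$N\in\SN$:
\[
(1)\quad N\sigma\in\SN,
\qquad\qquad
(2)\quad M[x:=N\sigma]\in\SN\ \text{ for every } M\in\SN .
\]
Statement (1) follows from the hypothesis for smaller $N$. Statement (2) is
proved by an inner induction on $M$. When $N$ captures a part of $M$, the
inner hypothesis says that this part is strongly normalizing, so it can be
added to $\sigma$, and (1) applies to the body of $N$. Nothing else needs to
be remembered about the captured part, because the outer hypothesis holds for
\emph{all} $M$ and $\sigma$. The families of substitutions, the lemmas about
them and the classification of created $\mu$'s all disappear.

The other ingredients are known. Proving closure of $\SN$ under substitution
by induction on the type is the method of David \cite{Dav} and Joachimski \&
Matthes \cite{JM}. The measure $\ec$, the passage from $N$ to $N\sigma$ and
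the substitution of a whole applicative context for a $\mu$-variable come
from \cite{DN07}. Lemmas \ref{crit1} and \ref{crit2} are in the style of the
inductive description of $\SN$ in \cite{RSSX}, and Lemma \ref{first} is a weak
form of standardization (compare \cite{DNc}). Working through one premise of
a cut before the other goes back to Gentzen. No result of these papers is
assumed below.

Section 2 defines the calculi. Sections 3 and 4, which are independent of
each other, treat $\lmm$ and the symmetric $\lambda\mu$-calculus. Section 5
discusses the formalization in arithmetic and the limits of the argument.

\section{The calculi}

The calculi are those of \cite{DN07}, up to notation. Terms are taken up to
renaming of bound variables, substitutions avoid capture, and the reduction
rules may be applied anywhere in a term.

In the typed calculi each variable carries a fixed type, with infinitely many
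variables for each type. This loses no generality. A typing derivation gives
such a decoration of its term, and every reduction lifts to the decorated
term, since the rules preserve types and do not inspect them.

\subsection{The $\lmm$-calculus}

\subsubsection{Terms and types}

Commands $c$, $l$-terms $t$ and $r$-terms $e$ are built from $l$-variables
$x,y,z$ and $r$-variables $\alpha,\beta$:
\[
c ::= \cut{t}{e}\qquad
t ::= x \mid \lambda x\,t \mid \mu\alpha\,c \mid e\cdot t\qquad
e ::= \alpha \mid \lambda\alpha\,e \mid \mut x\,c \mid t\cdot e .
\]
The letters $u,v,w$ range over terms of all three sorts. Types are generated
from atoms by $\to$ and $-$. A command $\cut te$ is typed when $t$ and $e$
have the same type. If $c$ is typed, then $\mu\alpha\,c$ has the type of
$\alpha$ and $\mut x\,c$ has the type of $x$. Finally,
\[
\begin{array}{ll@{\qquad}ll}
\lambda x\,t : A\to B & \text{if } x:A,\ t:B, &
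t\cdot e : A\to B & \text{if } t:A,\ e:B,\\[2pt]
e\cdot t : A-B & \text{if } t:A,\ e:B, &
\lambda\alpha\,e : A-B & \text{if } e:A,\ \alpha:B .
\end{array}
\]

\subsubsection{Reduction}
\[
\begin{array}{lll}
(\lambda) & \cut{\lambda x\,t}{t'\cdot e}\red\cut{t'}{\mut x\,\cut te}
  & (x \text{ not free in } e)\\[2pt]
(\lbar) & \cut{e'\cdot t}{\lambda\alpha\,e}\red\cut{\mu\alpha\,\cut te}{e'}
  & (\alpha \text{ not free in } t)\\[2pt]
(\mu) & \cut{\mu\alpha\,c}{e}\red c[\alpha:=e]\\[2pt]
(\mut) & \cut{t}{\mut x\,c}\red c[x:=t]\\[2pt]
(s_l) & \mu\alpha\,\cut t\alpha\red t & (\alpha \text{ not free in } t)\\[2pt]
(s_r) & \mut x\,\cut xe\red e & (x \text{ not free in } e)
\end{array}
\]

\subsection{The symmetric $\lambda\mu$-calculus}

\subsubsection{Terms and types}

Terms and contexts are given by
\[
M ::= x \mid \lambda x\,M \mid (M\;M) \mid \mu\alpha\,M \mid (\alpha\;M)
\qquad\qquad
K ::= \hole \mid (K\;M) \mid (M\;K).
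\]
Only the terms $(M\;N)$ are called \emph{applications}; $(\alpha\;M)$ is not
one. We write $K\{M\}$ and $K\{K'\}$ for the result of filling the hole of
$K$. The hole is never under a binder.

Types are generated from atoms and $\bot$ by $\to$. A $\mu$-variable has a
type of the form $\neg A$, and
\[
\begin{array}{ll@{\qquad}ll}
\lambda x\,M : A\to B & \text{if } x:A,\ M:B, &
(M\;N) : B & \text{if } M:A\to B,\ N:A,\\[2pt]
\mu\alpha\,M : A & \text{if } \alpha:\neg A,\ M:\bot, &
(\alpha\;M) : \bot & \text{if } \alpha:\neg A,\ M:A .
\end{array}
\]

\subsubsection{Reduction}

A \emph{$\mu$-substitution} $\sigma$ maps finitely many $\mu$-variables to
expressions $(\beta\;K)$. Its action commutes with all the constructors,
except that
\[
(\alpha\;U)\sigma=(\beta\;K\{U\sigma\})
\qquad\text{when }\sigma(\alpha)=(\beta\;K).
\]
In the typed calculus, if $\alpha:\neg A$, we require $(\beta\;K\{z\})$ to be
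typed for $z:A$. We put
\[
K\bullet\mu\alpha\,P\;=\;\mu\beta\;P[\alpha:=(\beta\;K)]
\qquad(\beta\text{ fresh}).
\]
The rules are
\[
\begin{array}{ll@{\qquad}ll}
(\beta) & (\lambda x\,P\;\,Q)\red P[x:=Q] &
(\mu) & (\mu\alpha\,P\;\,Q)\red(\hole\;Q)\bullet\mu\alpha\,P\\[2pt]
(\theta) & \mu\alpha\,(\alpha\;P)\red P\quad(\alpha\text{ not free in }P) &
(\mu') & (Q\;\,\mu\alpha\,P)\red(Q\;\hole)\bullet\mu\alpha\,P .
\end{array}
\]
Up to the name of the bound variable, the right-hand sides of $\mu$ and
$\mu'$ are the terms written $\mu\alpha\,P[\alpha=_rQ]$ and
$\mu\alpha\,P[\alpha=_lQ]$ in \cite{DN07}.

\subsection{Common notation}

Each calculus is studied in two settings at once.
\begin{itemize}
\item In the \emph{typed setting}, terms and substitutions are typed and all
the rules are allowed.
\item In the \emph{un-typed setting}, terms are arbitrary and the rules
$\lambda$, $\lbar$, $\beta$ are removed. All conditions on types are then to
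be ignored, and the cases of a definition or proof that concern these three
rules do not arise.
\end{itemize}

\begin{definition}
We write $\redp$ and $\reds$ for reduction in at least one step and in any
number of steps. A term $u$ is in $\SN$ if the lengths of its reductions are
bounded, and $\eta(u)$ is then their maximum. We let $|u|$ be the number of
nodes of $u$, and $\ec(u)=(\eta(u),|u|)$. Tuples are ordered
lexicographically.
\end{definition}

Since reduction is finitely branching, $u\in\SN$ exactly when $u$ has no
infinite reduction. We use the following elementary facts freely.
\begin{itemize}
\item If $u\in\SN$, and $u'$ is a strict sub-term of $u$ or $u\redp u'$, then
$u'\in\SN$ and $\ec(u')<\ec(u)$.
\item Reduction is \emph{compatible} with substitutions of either kind:
$u\red u'$ implies $u\sigma\red u'\sigma$, and $u\sigma\reds u\sigma'$ if
$\sigma'$ is obtained by reducing terms that occur in $\sigma$. In
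particular, $u\sigma\in\SN$ implies $u\in\SN$ and $\eta(u)\le\eta(u\sigma)$.
\item If $\alpha$ occurs neither in the domain nor in the values of $\sigma$,
then $(u\sigma)[\alpha:=E]=u(\sigma+[\alpha:=E])$, where $+$ extends a
simultaneous substitution.
\end{itemize}

\section{Normalization for the $\lmm$-calculus}

\subsection{Principal reducts are enough}

\begin{definition}
A \emph{principal reduct} of a command is the result of applying $\lambda$,
$\lbar$, $\mu$ or $\mut$ at its root. Other terms have no principal reduct.
\end{definition}

\begin{lemma}\label{crit1}
If the immediate sub-terms and the principal reducts of $u$ are in $\SN$,
then $u\in\SN$.
\end{lemma}

\begin{proof}
Let $u_i$ be the immediate sub-terms. A reduction of $u$ makes at most
$\sum_i\eta(u_i)$ steps before it stops or makes a first step at the root.
Let $w$ be the result of such a step. We show that $w$ is a sub-term of a
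reduct of one of the finitely many terms in the hypothesis. This bounds the
rest of the reduction.

If $u$ is not a command, the rule is $s_l$ or $s_r$, and $w$ is a sub-term of
a reduct of the body of $u$. Otherwise
$u=\cut te\reds\cut{t'}{e'}\red w$ with $t\reds t'$ and $e\reds e'$. If
neither of these last two reductions has a step at its own root, then $u$ is
already a redex for the same rule, and its contractum reduces to $w$ by
compatibility. If $t\reds t'$ has such a step, then $t=\mu\alpha\,c$ and
$c\reds\cut{t_1}{\alpha}$, where $\alpha$ is not free in $t_1$ and
$t_1\reds t'$. Hence the principal reduct $c[\alpha:=e]$ reduces to
$\cut{t_1}{e}$, and so to $w$. The case of $e\reds e'$ is symmetric.
\end{proof}

\begin{remark}\label{rem}\leavevmode
\begin{enumerate}
\item[(a)] If $e\in\SN$ and $z$ is fresh, then $\cut ze\in\SN$. Indeed, this
command has a principal reduct only if $e=\mut y\,c$, and that reduct is a
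renaming of $c$.
\item[(b)] Let $\rho$ be a substitution. Suppose that $u$ is neither a
variable of $\dom(\rho)$ nor a command with such a variable as one of its two
sides. Then the immediate sub-terms and the principal reducts of $u\rho$ are
the images under $\rho$ of those of $u$. Indeed, the rules that apply to a
command depend only on the root constructors of its sides.
\end{enumerate}
\end{remark}

\subsection{Substitution preserves $\SN$}

\begin{definition}
A type $A$ is \emph{safe} if $\cut te\in\SN$ for all $t,e\in\SN$ of type $A$.
The set $\Sigma_A$ consists of the substitutions
$[\alpha_1:=e_1,\dots,\alpha_n:=e_n]$, $n\ge0$, where the $\alpha_i$ have
type $A$ and the $e_i$ are in $\SN$.
\end{definition}

\begin{lemma}\label{main1}
Let $A$ be a type whose strict subformulas are safe. Let $u\in\SN$ and
$\sigma\in\Sigma_A$.
\begin{enumerate}
\item[(1)] $u\sigma\in\SN$.
\item[(2)] If $u$ is an $l$-term of type $A$, then $v[x:=u\sigma]\in\SN$ for
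all $v\in\SN$ and all $x:A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and then (2), for all $\sigma$, by induction on $\ec(u)$.

\smallskip\noindent
(1) This is clear if $u$ is a variable. If $u=\cut t\alpha$ with
$\alpha\in\dom(\sigma)$, then $t$ has type $A$ and
$u\sigma=\cut{z}{\sigma(\alpha)}[z:=t\sigma]$ for a fresh $z$. This term is
in $\SN$ by Remark \ref{rem}(a) and (2) for $t$. In all other cases, Remark
\ref{rem}(b) and the induction hypothesis show that Lemma \ref{crit1} applies
to $u\sigma$.

\smallskip\noindent
(2) Write $\wh v$ for $v[x:=u\sigma]$. We use an inner induction on $\ec(v)$.
If $v=x$, apply (1). If $v$ is neither $x$ nor of the form $\cut xe$, Remark
\ref{rem}(b) and the inner hypothesis show that Lemma \ref{crit1} applies to
$\wh v$.

Let $v=\cut xe$, so that $\wh v=\cut{u\sigma}{\wh e}$. We have
$u\sigma\in\SN$ by (1), and $\wh e\in\SN$ by the inner hypothesis. By Lemma
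\ref{crit1}, it remains to check each principal reduct $w$ of $\wh v$. Note
that $u\sigma$ and $\wh e$ have the same root constructors as $u$ and $e$.
\begin{itemize}
\item \emph{Rule $\mut$.} Then $e=\mut y\,c$ and $w=\wh{v'}$, where
$v'=c[y:=x]$. Since $v\red v'$, the inner hypothesis applies.
\item \emph{Rule $\mu$.} Then $u=\mu\alpha\,c$ with $\alpha:A$, and
$w=c(\sigma+[\alpha:=\wh e\,])$. Since $\wh e\in\SN$, this substitution is in
$\Sigma_A$. So $w\in\SN$ by (1) for $c$.
\item \emph{Rule $\lambda$ or $\lbar$.} Then $w$ is
$\cut{t_2}{\mut y\,\cut{t_1}{e_1}}$ or $\cut{\mu\beta\,\cut{t_1}{e_1}}{e_2}$.
The $t_i$ and $e_i$ are sub-terms of $u\sigma$ or $\wh e$, hence in $\SN$.
The inner and the outer command are both cuts on strict subformulas of $A$.
Safety gives $\cut{t_1}{e_1}\in\SN$, Lemma \ref{crit1} gives the same for its
abstraction, and safety again gives $w\in\SN$.\qedhere
\end{itemize}
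\end{proof}

\begin{theorem}\label{th1}
The rules $\mu,\mut,s_l,s_r$ are strongly normalizing on all $\lmm$-terms.
The six rules together are strongly normalizing on the typed ones.
\end{theorem}

\begin{proof}
We have $\cut te=\cut ze[z:=t]$ for a fresh $z$. By Remark \ref{rem}(a) and
Lemma \ref{main1}(2) with $\sigma$ empty, a type is therefore safe as soon as
its strict subformulas are. So all types are safe. In the un-typed setting,
the same equation shows directly that $t,e\in\SN$ implies $\cut te\in\SN$.
We conclude by induction on the term, using Lemma \ref{crit1} for the terms
that are not commands.
\end{proof}

\section{Normalization for the symmetric $\lambda\mu$-calculus}

Here a $\mu$ can climb through several applications in a row. We count its
whole climb to the root as one principal step. The proof then runs as in
Section 3, with contexts in the place of $r$-terms.

\subsection{Principal reducts are enough}

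If $N$ is a $\mu$-abstraction, the definition of $\bullet$ gives
\begin{equation}\label{assoc}
K'\bullet(K\bullet N)=K'\{K\}\bullet N .
\end{equation}
By induction on $K$, it follows that $K\{N\}\redp K\bullet N$ when
$K\ne\hole$.

\begin{definition}
The \emph{principal reducts} of a term are given by the two clauses
\[
K\{(\lambda y\,P\;\,Q)\}\pr K\{P[y:=Q]\},
\qquad\qquad
K\{\mu\alpha\,P\}\pr K\bullet\mu\alpha\,P\quad(K\neq\hole).
\]
The displayed occurrence of $\lambda y\,P$ or $\mu\alpha\,P$ is \emph{active}
in the step. A \emph{leaf} of $M$ is an occurrence of a term $N$, not an
application, such that $M=K\{N\}$ for some $K$.
\end{definition}

A principal step is determined by its active leaf. Only applications have
principal reducts, they have finitely many, and $M\pr M'$ implies $M\redp M'$.

\begin{lemma}\label{first}
Let $M$ be an application, and let $M\redp R$ be a reduction whose last step,
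and no other, is at the root. Then $M\pr M'\reds R$ for some $M'$.
\end{lemma}

\begin{proof}
By induction on $M$. Write the last step as $F'\{N'\}\red R$, where $N'$ is
the abstraction used by the rule and $F'$ is $(\hole\;Q')$ or $(Q'\;\hole)$.
Then $M=F\{N\}$, where $F$ is respectively $(\hole\;Q)$ or $(Q\;\hole)$, with
$Q\reds Q'$ and $N\reds N'$. A variable or a term $(\alpha\;U)$ never reduces
to an abstraction, so there are three cases.
\begin{itemize}
\item $N=\lambda y\,P$. The last step is a $\beta$-step, and
$M\pr P[y:=Q]\reds R$ by compatibility.
\item $N=\mu\alpha\,P$. We show that $F\bullet N\reds R$. If $N\reds N'$ has
no root step, then $N'=\mu\alpha\,P'$ with $P\reds P'$, and $R=F'\bullet N'$;
we conclude by compatibility. Otherwise its first root step is a
$\theta$-step. So $P\reds(\alpha\;U)$, where $\alpha$ is not free in $U$ and
$U\reds N'$. Then
\[
F\bullet N\reds\mu\beta\,(\beta\;F\{U\})\red F\{U\}\reds F'\{N'\}\red R .
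\]
\item $N$ is an application. Then $N\reds N'$ has a root step, and the
induction hypothesis gives $N\pr N_1\reds N'$. If $N\pr N_1$ is a
$\beta$-step, then $M\pr F\{N_1\}\reds R$. Otherwise $N=K\{N_0\}$ and
$N_1=K\bullet N_0$, so $M\pr F\{K\}\bullet N_0=F\bullet N_1$ by
\eqref{assoc}. The argument of the previous case, applied to $N_1\reds N'$,
gives $F\bullet N_1\reds R$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{crit2}
If the immediate sub-terms and the principal reducts of $M$ are in $\SN$,
then $M\in\SN$.
\end{lemma}

\begin{proof}
Let $M_i$ be the immediate sub-terms. A reduction of $M$ makes at most
$\sum_i\eta(M_i)$ steps before it stops or makes a first root step. If $M$ is
an application, the result of this step is a reduct of a principal reduct, by
Lemma \ref{first}. If not, the rule is $\theta$ and the result is a sub-term
of a reduct of the body of $M$. In both cases the hypothesis bounds the rest
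of the reduction.
\end{proof}

\begin{lemma}\label{inst}\leavevmode
\begin{enumerate}
\item[(a)] If $\sigma$ is a $\mu$-substitution and $N\sigma\pr R$, then
$R=N'\sigma$ with $N\pr N'$.
\item[(b)] If $M[x:=S]\pr R$, then either $R=M'[x:=S]$ with $M\pr M'$, or
$M=K\{x\}$ and the active leaf is a leaf of the copy of $S$ that replaces
this occurrence of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be $\sigma$ or $[x:=S]$. Apart from the leaves $x$ in case (b),
$\rho$ sends each leaf to a leaf of the same kind (variable, $\lambda$, $\mu$
or $(\alpha\;U)$) in the same position. If the active leaf is such an image,
the corresponding principal step exists before the substitution. It commutes
with $\rho$, because $(P[y:=Q])\rho=(P\rho)[y:=Q\rho]$ and
$(K\bullet\mu\alpha\,P)\rho=(K\rho)\bullet\mu\alpha\,(P\rho)$.
\end{proof}

\subsection{Substitution preserves $\SN$}

\begin{definition}
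In this section, a type $A$ is \emph{safe} if $M[x:=N]\in\SN$ whenever
$M,N\in\SN$ and $x,N$ have type $A$. The set $\Sigma_A$ consists of the
$\mu$-substitutions
$[\alpha_1:=(\beta_1\;K_1),\dots,\alpha_n:=(\beta_n\;K_n)]$, $n\ge0$, where
the $\alpha_i$ have type $\neg A$ and $K_i\{z\}\in\SN$ for a fresh $z:A$.
\end{definition}

The types of the $\beta_i$ are not restricted, and may be larger than
$\neg A$.

\begin{lemma}\label{main2}
Let $A$ be a type whose strict subformulas are safe. Let $N\in\SN$ and
$\sigma\in\Sigma_A$.
\begin{enumerate}
\item[(1)] $N\sigma\in\SN$.
\item[(2)] If $N$ has type $A$, then $M[x:=N\sigma]\in\SN$ for all $M\in\SN$
and all $x:A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and then (2), for all $\sigma$, by induction on $\ec(N)$.

\smallskip\noindent
(1) Suppose that $N=(\alpha\;U)$ with $\sigma(\alpha)=(\beta\;K)$. Then $U$
has type $A$, and $K\{U\sigma\}=K\{z\}[z:=U\sigma]$ is in $\SN$ by (2) for
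$U$. Hence so is $N\sigma=(\beta\;K\{U\sigma\})$. In all other cases, the
immediate sub-terms and, by Lemma \ref{inst}(a), the principal reducts of
$N\sigma$ have the form $N'\sigma$ with $\ec(N')<\ec(N)$. We conclude by the
induction hypothesis and Lemma \ref{crit2}.

\smallskip\noindent
(2) Let $S=N\sigma$, which is in $\SN$ by (1). Write $\wh M$ for $M[x:=S]$,
and likewise for contexts. We use an inner induction on $(\eta(M),|M|,k)$,
where $k$ is the number of free occurrences of $x$ in $M$.

If $M=x$, then $\wh M=S$. Otherwise the immediate sub-terms of $\wh M$ are in
$\SN$ by the inner hypothesis. By Lemma \ref{crit2}, it is enough to show
that $R\in\SN$ whenever $\wh M\pr R$. If $R=\wh{M'}$ with $M\pr M'$, the
inner hypothesis applies. By Lemma \ref{inst}(b), we may thus assume that
$M=K\{x\}$ and that the active leaf of $\wh M=\wh K\{S\}$ lies in the
displayed copy of $S$.

Let $z:A$ be fresh. Since $K\{z\}[z:=x]=M$, we have $K\{z\}\in\SN$ and
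$\eta(K\{z\})\le\eta(M)$. Moreover $K\{z\}$ has the same size as $M$ and one
occurrence of $x$ fewer. The inner hypothesis gives
\begin{equation}\label{ctx}
\wh K\{z\}\in\SN. \tag{$*$}
\end{equation}
Since $S$ has an active leaf, $N$ has one of three forms.
\begin{itemize}
\item \emph{$N$ is an application.} The same leaf is then active in a step
$S\pr S'$. We have $R=\wh K\{S'\}$ if this leaf is a $\lambda$, and
$R=\wh K\bullet S'$ by \eqref{assoc} if it is a $\mu$. In both cases
$\wh K\{S'\}\reds R$. By Lemma \ref{inst}(a), $S'=N'\sigma$ with $N\pr N'$.
So $\wh K\{S'\}=\wh K\{z\}[z:=N'\sigma]$ is in $\SN$, by \eqref{ctx} and (2)
for $N'$. Hence $R\in\SN$.
\item \emph{$N=\mu\alpha\,P$.} Then $\alpha:\neg A$ and
$R=\mu\beta\,(P\sigma')$, where $\sigma'=\sigma+[\alpha:=(\beta\;\wh K)]$.
By \eqref{ctx}, $\sigma'\in\Sigma_A$. So $P\sigma'\in\SN$ by (1) for $P$, and
$R\in\SN$ by Lemma \ref{crit2}.
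\item \emph{$N$ is a $\lambda$-abstraction.} Then $A=B\to C$,
$S=\lambda y\,P$, $\wh K=L\{(\hole\;Q)\}$ for a context $L$, and
$R=L\{P[y:=Q]\}$. The terms $P$ and $Q$ are in $\SN$, as sub-terms of $S$ and
$\wh K\{z\}$. For a fresh $z':C$, the term $L\{z'\}$ is in $\SN$, because
$L\{z'\}[z':=(z\;Q)]=\wh K\{z\}$. Safety of $B$ gives $P[y:=Q]\in\SN$, and
safety of $C$ then gives $R=L\{z'\}[z':=P[y:=Q]]\in\SN$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{th2}
The rules $\mu,\mu',\theta$ are strongly normalizing on all
$\lambda\mu$-terms. The rules $\beta,\mu,\mu',\theta$ are strongly
normalizing on the typed ones.
\end{theorem}

\begin{proof}
By Lemma \ref{main2}(2) with $\sigma$ empty, $M,N\in\SN$ implies
$M[x:=N]\in\SN$. This is immediate in the un-typed setting, and follows by
induction on the type of $N$ in the typed one. If $M,N\in\SN$ and $x,y$ are
fresh, then $(M\;N)=(x\;y)[x:=M][y:=N]$ is therefore in $\SN$, since $(x\;y)$
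is normal. We conclude by induction on the term, using Lemma \ref{crit2} for
the terms that are not applications.
\end{proof}

\section{Remarks}

\subsection{Why the proofs are arithmetical}

The statement ``no reduction of length $n$ starts from $u$'' is primitive
recursive, so $u\in\SN$ is a $\Sigma^0_1$ formula. Lemmas \ref{crit1} and
\ref{crit2} were proved for this definition directly, without K\"onig's
lemma. Safety and the conclusions of Lemmas \ref{main1} and \ref{main2},
quantified over substitutions and terms, are $\Pi^0_2$ formulas in which the
type is a parameter. Every induction is on an integer, a pair or a triple of
integers, and unfolds into nested ordinary inductions. Theorems \ref{th1} and
\ref{th2} are thus provable in Peano arithmetic, as statements about all
terms and all types at once.

\subsection{What is not covered}

As in \cite{DN07}, the renaming rule
$(\alpha\;\mu\beta\,M)\red M[\beta:=\alpha]$ is absent from the
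$\lambda\mu$-calculus. It cannot be added, since Batty\'anyi \cite{Bat} showed
that strong normalization then fails. Our argument breaks at Lemma
\ref{first}, because a term $(\alpha\;U)$ could then reduce to an abstraction.
The induction on types also confines the method to simple types, and we have
not tried to extract explicit bounds on the length of reductions.

\end{document}
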